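\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pd}{\partial}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\el}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Asym}{A_{\mathrm{Sym}}}

\begin{document}

\title[Self-Similar Graphs over the Outer Plane]{An Elementary Construction of Self-Similar Graphs over the Outer Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that small symmetric data on a circle extend to a graph over the exterior of the circle which shrinks self-similarly under mean curvature flow. We give a short proof that uses only Fourier series, one lemma on a linear ordinary differential equation, and the contraction mapping principle. It applies to circles of any radius and gives an explicit smallness condition.
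\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^3$ with position vector $X$, unit normal $\nu$ and mean curvature vector $H\nu$ shrinks homothetically under mean curvature flow if
\[
H+X\cdot\nu=0.
\]
New solutions can be built by desingularizing the circle in which a plane meets a sphere. The noncompact piece of this configuration is the \emph{outer plane}, the part of the plane outside the circle. In \cite{N2}, Nguyen solved the nonlinear Dirichlet problem on this piece for small symmetric boundary data. Her proof uses spectral theory in Gaussian spaces to build barriers, runs a rescaled mean curvature flow between them, obtains long time existence from the Ecker--Huisken estimates and parabolic H\"older theory, and extracts a limit with a monotonicity formula. The symmetries are then deduced from a uniqueness theorem.

The desingularization was later completed by Kapouleas, Kleene and M{\o}ller \cite{KKM} and by Nguyen \cite{N3}. These papers invert the linearized operator on the outer plane in weighted H\"older spaces of asymptotically conical functions; see also \cite{CS} and \cite{SZ}. This makes fixed point arguments available, but it first requires a global Schauder theory for an operator with an unbounded drift.

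In this article we prove the main theorem of \cite{N2} by a fixed point argument that needs no existence theorem or estimate from the theory of partial differential equations.

\subsection{Main result}
Let $N\geq2$ be an integer. The boundary data are $2\pi$-periodic functions $f$ with
\begin{equation}\label{eq:sym}
f(\theta)=-f(-\theta)=f(\pi/N-\theta).
\end{equation}
We write $\Omega=\R^2\setminus\bar B_R$ and denote the polar coordinates of $\xi\in\R^2$ by $(r,\theta)$.

\begin{theorem}\label{thm:main}
Given $R_0>0$, set
\[
K=11+\frac{6}{R_0^{2}},\qquad \eps_0=\frac{R_0}{10\,K^{3/2}}.
\]
Suppose that $R\geq R_0$, that $f\in C^3$ satisfies \eqref{eq:sym}, and that $\eps:=\max|f'''|\leq\eps_0$. Then there exists $u\in C^2(\bar\Omega)$ such that
\begin{gather}
H+X\cdot\nu=0\ \text{ on the graph of } u,\label{eq:shrinker}\\
u(R,\theta)=f(\theta),\label{eq:boundary}\\
u(r,\theta)=-u(r,-\theta)=u(r,\pi/N-\theta).\label{eq:sym-u}
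\end{gather}
Moreover, with a constant $C$ depending only on $R_0$,
\begin{equation}\label{eq:bounds}
r^{-1}|u|+|Du|+r|D^2u|\leq C\eps .
\end{equation}
\end{theorem}

Theorem 1 of \cite{N2} asserts \eqref{eq:shrinker}--\eqref{eq:sym-u} when $\sqrt3/2<R<2$, $N\geq5$ and $\|f\|_{C^4}$ is below a threshold independent of $R$. It follows by taking $R_0=\sqrt3/2$, for which $K=19$ and $\eps_0>10^{-3}$.

In terms of $u$, condition \eqref{eq:shrinker} reads
\begin{equation}\label{eq:quasilinear}
\el u:=g^{ij}(Du)D_{ij}u-\xi\cdot Du+u=0,
\end{equation}
with $g^{ij}(Du)=\delta^{ij}-D_iuD_ju/(1+|Du|^2)$. We expand $u/r$ in a Fourier series in $\theta$. Dividing by $r$ turns the zeroth order coefficient in the linear equation for the $m$th mode into $1-m^2$, which is negative because of the symmetries. Looking at a maximum point therefore gains a factor $m^{-2}$, that is, two angular derivatives. One integration then controls the radial derivatives. We measure functions by the sum of the supremum norms of their modes, so these estimates simply add up. This norm is also submultiplicative, and \eqref{eq:quasilinear} becomes a fixed point equation for a cubic polynomial in a Banach algebra.

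The ingredients have precedents. Separation of variables for this linear operator appears in \cite{N2} and \cite{SZ}. The integration in Lemma \ref{lem:ode}, including the condition at the outer endpoint, is a linear version of one that Kleene and M{\o}ller \cite[Section 2]{KM} used for rotationally symmetric ends. The norm is a variant of Wiener's. Fixed point arguments based on supremum norms of angular modes are familiar for the Navier--Stokes equations outside a disk; see Hillairet and Wittwer \cite{HW} and Higaki \cite{Hi}. Our contribution is to show that in such a norm, Lemma \ref{lem:ode} supplies all the linear theory that \eqref{eq:quasilinear} requires.

The proof of Theorem \ref{thm:main} ends in Section \ref{sec:solution}. The last two sections are supplements which recover the uniqueness and the asymptotics found in \cite{N2}.

\section{Definitions}

\subsection{Cylindrical coordinates}
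Let $t=\ln r$, $t_0=\ln R$ and $I=[t_0,\infty)$. We keep writing $r$ for $e^t$, and we look for $u$ in the form
\[
u=r\,w(t,\theta),\qquad (t,\theta)\in I\times S^1 .
\]
In the orthonormal frame $(\pd_r,r^{-1}\pd_\theta)$, the gradient of $u$ is $(u_r,u_\theta/r)$ and the entries of its Hessian are $u_{rr}$, $(u_\theta/r)_r$ and $u_{\theta\theta}/r^2+u_r/r$. Hence
\begin{equation}\label{eq:frame}
Du=(p,q),\qquad rD^2u=\begin{pmatrix}a&b\\ b&c\end{pmatrix},\qquad \xi\cdot Du-u=rw_t,
\end{equation}
where
\begin{equation}\label{eq:five}
\begin{gathered}
p=w+w_t,\qquad q=w_\theta,\\
a=w_t+w_{tt},\qquad b=w_{t\theta},\qquad c=w+w_t+w_{\theta\theta}.
\end{gathered}
\end{equation}
Define the linear operator
\[
\lin w=a+c-r^2w_t=w_{tt}+(2-r^2)w_t+w_{\theta\theta}+w .
\]
Substituting \eqref{eq:frame} in \eqref{eq:quasilinear} gives
\begin{equation}\label{eq:cylinder}
r\,\el u=\lin w-\frac{p^2a+2pqb+q^2c}{1+p^2+q^2}.
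\end{equation}

\subsection{The spaces $A$ and $\Asym$}
Let $\|\cdot\|_\infty$ be the supremum norm on $I$. We denote by $A$ the Banach space of real valued functions
\[
h(t,\theta)=\sum_{m\in\Z}\hat h_m(t)e^{im\theta}
\]
with continuous coefficients $\hat h_m$ and finite norm $\|h\|=\sum_m\|\hat h_m\|_\infty$. The coefficients of a product are given by convolution, so
\begin{equation}\label{eq:algebra}
\sup|h|\leq\|h\|,\qquad \|h\tilde h\|\leq\|h\|\,\|\tilde h\| .
\end{equation}
For $m\geq 1$, both $y(t)\sin m\theta$ and $y(t)\cos m\theta$ have norm $\|y\|_\infty$.

Let $\Asym\subset A$ be the closed subspace of functions satisfying \eqref{eq:sym} for each $t$. Condition \eqref{eq:sym} says that a function is odd and changes sign under $\theta\mapsto\theta+\pi/N$. Equivalently, its Fourier series contains only the terms $\sin m\theta$ with
\[
m\in\{N,3N,5N,\dots\}.
\]
From now on all sums run over this set; in particular $m\geq2$. For $h\in\Asym$ we have $h=\sum h_m(t)\sin m\theta$ and $\|h\|=\sum\|h_m\|_\infty$.

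In the same way $f=\sum f_m\sin m\theta$. Parseval's identity for $f'''$ gives $\sum m^6f_m^2\leq2\eps^2$, while $\sum m^{-2}=\pi^2/(8N^2)<1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:delta}
\sum m^2\frac{|f_m|}{R}\leq\delta:=\frac{\eps}{R_0}.
\end{equation}

\section{The Linear Operator}

\subsection{A single Fourier mode}
The next lemma contains the only analytic estimate of the proof. The point is that its constant does not depend on $m$.

\begin{lemma}\label{lem:ode}
Let $m\geq2$ and $\gamma\in\R$, let $h:I\to\R$ be bounded and continuous, and put $M=m^2|\gamma|+\|h\|_\infty$. The problem
\begin{equation}\label{eq:ode}
y''+(2-r^2)y'-(m^2-1)y=h,\qquad y(t_0)=\gamma
\end{equation}
has exactly one solution $y\in C^2(I)$ for which $y$ and $y'$ are bounded. This solution satisfies $r^2|y'|\leq2M$ and
\begin{equation}\label{eq:ode-estimate}
m^2\|y\|_\infty+m\|y'\|_\infty+\|y''\|_\infty\leq(K-1)M .
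\end{equation}
\end{lemma}

\begin{proof}
Primes denote derivatives in $t$. Set $k=m^2-1$ and
\[
\mu=r^2e^{-r^2/2}=-\bigl(e^{-r^2/2}\bigr)'.
\]
Since $\mu'=(2-r^2)\mu$, the differential equation can be written as
\begin{equation}\label{eq:divergence}
(\mu y')'=\mu\,(h+ky).
\end{equation}

\emph{Step 1: A bound on finite intervals.}
We claim that a solution of \eqref{eq:ode} with $y'(T)=0$ for some $T>t_0$ satisfies
\begin{equation}\label{eq:apriori}
k|y|\leq M,\qquad r^2|y'|\leq2M
\end{equation}
on $[t_0,T]$. Consider a point of this interval where $|y|$ is largest. If it is $t_0$, the first inequality is clear. Otherwise $y'=0$ and $yy''\leq0$ there; this holds at the endpoint $T$ too, because $y'(T)=0$. At that point $ky^2=yy''-hy\leq M|y|$, and the first inequality follows. Thus $|h+ky|\leq2M$, and integrating \eqref{eq:divergence} from $t$ to $T$ gives
\[
r^2e^{-r^2/2}|y'(t)|\leq2M\int_t^T\mu\leq2Me^{-r^2/2},
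\]
which is the second inequality.

\emph{Step 2: Existence.}
The equation is linear, so its solutions exist on all of $I$. Let $y_0$ solve \eqref{eq:ode} with $y_0'(t_0)=0$, and let $z$ solve the homogeneous equation with $z(t_0)=0$ and $z'(t_0)=1$. By Step 1 with $M=0$, we have $z'(T)\neq0$ for every $T>t_0$. So there is a number $s_T$ for which $y_0+s_Tz$ has derivative zero at $T$. Evaluating \eqref{eq:apriori} at $t_0$ gives $|s_T|\leq2M/R^2$. Hence $s_T$ converges to some $s$ along a sequence $T\to\infty$, and the solution $y=y_0+sz$ satisfies \eqref{eq:apriori} on $I$.

\emph{Step 3: The estimate.}
By \eqref{eq:apriori} and the equation $y''=h+ky+r^2y'-2y'$,
\[
m^2\|y\|_\infty\leq\tfrac43M,\qquad \|y''\|_\infty\leq(4+4R_0^{-2})M .
\]
Taylor's formula on $[t,t+1/m]$ gives Landau's interpolation inequality
\[
m\|y'\|_\infty\leq2m^2\|y\|_\infty+\tfrac12\|y''\|_\infty .
\]
The left side of \eqref{eq:ode-estimate} is therefore at most
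\[
3m^2\|y\|_\infty+\tfrac32\|y''\|_\infty\leq(10+6R_0^{-2})M=(K-1)M.
\]

\emph{Step 4: Uniqueness.}
The difference $v$ of two solutions satisfies $(\mu vv')'=\mu\,((v')^2+kv^2)$. If $v$ and $v'$ are bounded, then $\mu vv'$ vanishes at infinity as well as at $t_0$. Integration over $I$ gives $v=0$.
\end{proof}

\subsection{Boundary value problem}

\begin{lemma}\label{lem:linear}
To each $h\in\Asym$ one can assign a function $w=w[h]\in C^2(I\times S^1)$ with the symmetries \eqref{eq:sym} and with
\[
\lin w=h,\qquad w(t_0,\cdot)=f/R,
\]
in such a way that $w$ and each of the functions $p,q,a,b,c$ in \eqref{eq:five}
\begin{enumerate}
\item[(i)] lies in $A$ and has norm at most $(K-1)(\delta+\|h\|)$;
\item[(ii)] changes by a function of norm at most $(K-1)\|h-\tilde h\|$ when $h$ is replaced by $\tilde h\in\Asym$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_m$ be the solution given by Lemma \ref{lem:ode} for the right side $h_m$ and the initial value $f_m/R$, and put $w=\sum y_m\sin m\theta$. By \eqref{eq:ode-estimate} and \eqref{eq:delta},
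\begin{equation}\label{eq:sum}
\sum\bigl(m^2\|y_m\|_\infty+m\|y_m'\|_\infty+\|y_m''\|_\infty\bigr)\leq(K-1)(\delta+\|h\|).
\end{equation}
So the series for $w$ converges uniformly with its derivatives of order at most two. The equation, the boundary condition and the symmetries hold term by term. The $m$th terms of $w,p,q,a,b,c$ are $\sin m\theta$ or $\cos m\theta$ multiplied by
\[
y_m,\quad y_m+y_m',\quad my_m,\quad y_m'+y_m'',\quad my_m',\quad y_m'-(m^2-1)y_m
\]
respectively, so \eqref{eq:sum} implies (i). By the uniqueness in Lemma \ref{lem:ode}, the difference $w[h]-w[\tilde h]$ is the result of the same construction with right side $h-\tilde h$ and zero boundary values. This gives (ii).
\end{proof}

\section{A Solution to the Equation $\el u=0$}\label{sec:solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $h\in\Asym$, the function $u=r\,w[h]$ belongs to $C^2(\bar\Omega)$ and satisfies \eqref{eq:boundary} and \eqref{eq:sym-u}. By \eqref{eq:cylinder}, it solves $\el u=0$ exactly when $(1+p^2+q^2)h=p^2a+2pqb+q^2c$, that is, when
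\[
h=\Phi(h):=p^2(a-h)+2pqb+q^2(c-h).
\]

The functions $p,a,c,h$ are odd under $\theta\mapsto-\theta$ and even under $\theta\mapsto\pi/N-\theta$, while $q$ and $b$ have the opposite parities. So $p^2$, $qb$ and $q^2$ are even under both reflections, and $\Phi$ maps $\Asym$ to itself.

Consider the closed ball $\|h\|\leq\delta$ in $\Asym$. Counting $pqb$ twice, $\Phi(h)$ is a sum of four products of three factors. By Lemma \ref{lem:linear}, each factor has norm at most $2K\delta$ and is a $K$-Lipschitz function of $h$. The hypothesis $\eps\leq\eps_0$ means that $K^3\delta^2\leq1/100$. By \eqref{eq:algebra},
\begin{align*}
\|\Phi(h)\|&\leq4(2K\delta)^3\leq\delta,\\
\|\Phi(h)-\Phi(\tilde h)\|&\leq12(2K\delta)^2K\,\|h-\tilde h\|\leq\tfrac12\|h-\tilde h\| .
\end{align*}
Thus $\Phi$ is a contraction of the ball and has a fixed point $h$. The corresponding $u$ is the required solution. The bound \eqref{eq:bounds} follows from \eqref{eq:frame}, because $w,p,q,a,b,c$ are bounded in absolute value by $2K\eps/R_0$.
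\end{proof}

\section{Uniqueness}

We did not need a uniqueness theorem for \eqref{eq:quasilinear} to obtain the symmetries. We include one to identify our solution with Nguyen's. As in \cite{N2}, we divide the difference of two solutions by a supersolution of superlinear growth. Thanks to \eqref{eq:bounds}, no a priori estimates on the derivatives of the second solution are required.

\begin{theorem}\label{thm:uniqueness}
Let $R\geq R_0=\sqrt3/2$. There is an absolute constant $\eps_1\in(0,\eps_0]$ such that for $\eps\leq\eps_1$, the function $u$ of Theorem \ref{thm:main} is the only solution of \eqref{eq:quasilinear} and \eqref{eq:boundary} in $C^2(\Omega)\cap C^0(\bar\Omega)$ with $|u|\leq r/50$.
\end{theorem}

The barriers in \cite{N2} are bounded by a multiple of $r\|f\|_{C^4}$, so for small data this covers all solutions lying between them.

\begin{proof}
Let $\tilde u$ be another such solution and let $v=\pm(\tilde u-u)$. Subtracting the two equations gives
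\[
\bar\lin v:=g^{ij}(D\tilde u)D_{ij}v+(\beta-\xi)\cdot Dv+v=0,
\]
where
\[
\beta=D_{ij}u\int_0^1(Dg^{ij})\bigl((1-\sigma)Du+\sigma D\tilde u\bigr)\,d\sigma .
\]
The gradients $Dg^{ij}$ are bounded on $\R^2$. By \eqref{eq:bounds} we can choose $\eps_1$ so that $|u|\leq r/50$, $|Du|\leq1/4$ and $|\beta|\leq1/(24r)$. Put
\[
\psi=r-\frac{2}{3r}+\frac{r^2}{24}.
\]
Since $r^2\geq3/4$, we have $0<r\psi_r\leq17\psi$ and $\psi_r\leq2+r/12$.

Suppose that $v>0$ somewhere. The quotient $v/\psi$ vanishes on $\pd\Omega$ and at infinity, so it attains a maximum $s>0$ at an interior point. There $v=s\psi$, $Dv=sD\psi$ and $D^2v\leq sD^2\psi$, so $0=\bar\lin v\leq s\bar\lin\psi$. At the same point $|Dv|=v\psi_r/\psi\leq17/25$. Hence $|D\tilde u|\leq1$, and the eigenvalues of $g^{ij}(D\tilde u)$ lie in $[1/2,1]$. The eigenvalues of $D^2\psi$ are
\[
\psi_{rr}=-\frac4{3r^3}+\frac1{12},\qquad \frac{\psi_r}{r}=\frac1r+\frac2{3r^3}+\frac1{12},
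\]
so $g^{ij}(D\tilde u)D_{ij}\psi\leq1/r+1/6$. Adding $\beta\cdot D\psi$ and $\psi-r\psi_r$, we find
\begin{align*}
\bar\lin\psi&\leq\Bigl(\frac1r+\frac16\Bigr)+\Bigl(\frac1{12r}+\frac1{288}\Bigr)-\Bigl(\frac4{3r}+\frac{r^2}{24}\Bigr)\\
&<\frac15-\Bigl(\frac1{8r}+\frac1{8r}+\frac{r^2}{24}\Bigr).
\end{align*}
The last bracket exceeds $1/4$ by the inequality of arithmetic and geometric means. So $\bar\lin\psi<0$, a contradiction. Thus $v\leq0$ for both signs, and $\tilde u=u$.
\end{proof}

\section{Remarks}

Let $u=r\,w[h]$ be the solution constructed in Section \ref{sec:solution}.

\begin{remark}
Like every $C^2$ solution of \eqref{eq:quasilinear}, $u$ is smooth in $\Omega$. Indeed, a $C^2$ solution of a homogeneous linear elliptic equation with locally $C^{k,\alpha}$ coefficients is locally $C^{k+2,\alpha}$ \cite[Theorem 6.17]{GT}. This applies inductively with the coefficients $g^{ij}(Du)$, which are $C^1$ to begin with.
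\end{remark}

\begin{remark}
The function $u_1=r\,w[0]$ solves $\Delta u_1-\xi\cdot Du_1+u_1=0$ with boundary values $f$. Since $\|h\|=\|\Phi(h)\|\leq32K^3\delta^3$, Lemma \ref{lem:linear}(ii) shows that $Du-Du_1=O(\eps^3)$ uniformly on $\bar\Omega$.
\end{remark}

\begin{remark}
Summing the bound $r^2|y'|\leq2M$ over the modes gives $|w_t|\leq4\delta e^{-2t}$. So $w$ has a uniform limit $w_\infty(\theta)$ as $t\to\infty$, and the graph approaches a cone at the rate
\[
|u(r,\theta)-r\,w_\infty(\theta)|\leq\frac{2\eps}{R_0\,r}.
\]
\end{remark}

\end{document}
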